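\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\tN}{\widetilde N}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{Linear volume bounds for drilling via harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without Ricci flow and with an explicit constant, of Viaggi's linear bound on the volume increase under drilling in closed hyperbolic 3-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Removing a simple closed geodesic from a closed hyperbolic 3-manifold leaves a manifold which, by work of Kerckhoff and Thurston, carries a complete hyperbolic metric of finite volume (see \cite[Section 1]{A}). Viaggi \cite{V} recently bounded the volume gained in this way in terms of the length and the tube radius of the geodesic alone. His proof rests on Perelman's work on the Ricci flow with surgery. In this note we derive the bound from classical properties of harmonic functions.

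\subsection*{Drilling}
Our main result is the following.

\begin{thmA}
\label{thm:main}
Let $\gamma$ be a simple closed geodesic of length $\ell$ in a closed hyperbolic 3-manifold $M$, with an embedded tubular neighborhood of radius $R>0$. The complete hyperbolic metric on $M-\gamma$ satisfies
\[
\vol(M-\gamma)\le\vol(M)+120\,\ell\coth(R).
\]
In particular, $\vol(M-\gamma)\le\vol(M)+160\,\ell/R$ when $R\in(0,1)$.
\end{thmA}

The second inequality is the main theorem of \cite{V}, with $c=160$. As observed there, the tube radius of a shortest geodesic has a universal positive lower bound, by the Margulis Lemma and \cite[Proposition 1.11]{GMT}. So we also recover the following.

\begin{corA}
There is a universal $c>0$ such that $\vol(M-\gamma)\le\vol(M)+c\ell$ whenever $\gamma$ is a shortest closed geodesic, of length $\ell$, in a closed hyperbolic 3-manifold $M$.
\end{corA}

The question of a linear bound goes back to Bridgeman \cite{B}, and Hodgson and Kerckhoff \cite{HK} answered it for short geodesics. For general geodesics, Agol \cite{A} used the natural maps of Besson, Courtois, and Gallot \cite{BCG}, in the finite volume form of \cite{BCS}. Agol, Storm, Thurston, and Dunfield \cite{AST} improved his estimate using the Ricci flow. In both papers $\vol(M)$ is multiplied by a factor larger than one. Viaggi removed this factor by deforming the tube into a cusp, extending the new metric over long Dehn fillings, and applying the computation of the sigma invariant that follows from Perelman's work \cite{KL}.

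\subsection*{Filling}
The paper \cite{V} also reproves, under slightly different hypotheses, a filling estimate of Hodgson and Kerckhoff \cite{HK}. As a complement, we record that this estimate follows in a few lines from the gluing inequality of \cite{AST}.

\begin{thmA}
\label{thm:fill}
Let $M$ be a one-cusped hyperbolic 3-manifold of finite volume, and $C$ a cusp neighborhood bounded by a horospherical torus of area $A$. If $\mu$ is a slope of length $\ell>2\pi$ on $\partial C$, then the Dehn filling $M_\mu$ is hyperbolic and
\[
\vol(M_\mu)+A\frac{\pi^2}{\ell^2}\left(1-3\frac{\pi^2}{\ell^2}\right)\le\vol(M).
\]
\end{thmA}

This implies the filling theorem of \cite{V} with $c=4$. Its proof, like the one in \cite{V}, depends on Perelman's work. It plays no role in Theorem \ref{thm:main}.

\subsection*{On the proofs}
To prove Theorem \ref{thm:main}, we remove a thin tube around $\gamma$ from $M$ and leave the metric on the remaining manifold $N$ unchanged. The boundary components of the universal cover $\tN$ correspond to the parabolic fixed points of $M-\gamma$. Given $x\in\tN$, we weight each fixed point by the harmonic measure of the corresponding component, seen from $x$, and take the barycenter. This gives a map from part of $N$ onto $M-\gamma$. A barycenter exists only if no weight exceeds $1/2$, so the domain of the map stays away from $\partial N$. The Bochner formula then bounds the integral of the Jacobian by $\vol(N)$ plus the cost of a cutoff function near $\partial N$, and this cost is of order $\ell/R$. No interpolation of metrics, Dehn filling, or sigma invariant is needed.

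The barycenter is due to Douady and Earle \cite{DE}, and Lemma \ref{lem:jacobian} is the Jacobian computation of \cite{BCG}. Lemma \ref{lem:gradient} is an integral form of Yau's gradient estimate \cite{Y}. It is proved by playing the refined Kato inequality against a weighted Poincar\'e inequality, as in the work of Li and Wang \cite{LW1,LW2}. X.~Wang \cite{W} averaged the pointwise estimate against harmonic measure to bound the Kaimanovich entropy. Our contribution is to apply these tools to the harmonic measure of $\partial\tN$, which replaces the global entropy bound of the usual barycenter method by a local one. We prove all these ingredients below.

\section{Preliminaries}

This section has two parts. The first treats a single positive harmonic function. The second sums the resulting estimate over the boundary components of a universal cover. For a Lipschitz function $\zeta\ge0$ we write
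\[
Q(\zeta):=\left(\zeta^2+\tfrac94|\nabla\zeta|^2\right)^{3/2}.
\]

\subsection{An integral gradient estimate}

\begin{lem}
\label{lem:gradient}
Let $h>0$ be a harmonic function on a possibly incomplete hyperbolic 3-manifold $W$, and set $a:=|\nabla h|/(2h)$. For every compactly supported Lipschitz function $\zeta\ge0$,
\[
\int_W\zeta^3a^3h\le\int_WQ(\zeta)\,h.
\]
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and put $s:=(|\nabla h|^2+\epsilon)^{1/2}$. The Hessian of $h$ is traceless, so its eigenvalues $\lambda$ satisfy $\lambda^2\le\frac23|\nabla^2h|^2$. Hence $|\nabla s|^2\le\frac23|\nabla^2h|^2$, and the Bochner formula gives
\[
s\Delta s+|\nabla s|^2=|\nabla^2h|^2-2|\nabla h|^2\ge\tfrac32|\nabla s|^2-2s^2.
\]
For $u:=\sqrt s$ this reads $\Delta u\ge-u$.

The vector field $Z:=\nabla h/(2h)$ has $|Z|=a$ and $\operatorname{div}Z=-2a^2$. So for every compactly supported Lipschitz function $\psi$, an integration by parts gives
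\[
0\le\int|\nabla\psi-\psi Z|^2=\int\left(|\nabla\psi|^2-a^2\psi^2\right).
\]
Taking $\psi=\eta u$ with $\eta:=\zeta^{3/2}$, we obtain
\[
\int a^2\eta^2u^2\le\int|\nabla(\eta u)|^2=\int\left(u^2|\nabla\eta|^2-\eta^2u\Delta u\right)\le\int\left(\eta^2+|\nabla\eta|^2\right)u^2.
\]
As $\epsilon\to0$ we have $u^2\to2ah$. By H\"older's inequality,
\[
\int\zeta^3a^3h\le\int\left(\zeta^2+\tfrac94|\nabla\zeta|^2\right)\zeta ah\le\left(\int Q(\zeta)\,h\right)^{2/3}\left(\int\zeta^3a^3h\right)^{1/3},
\]
and the lemma follows.
\end{proof}

\subsection{Harmonic measure}
\label{sec:harmonic}

Let $N$ be a compact connected hyperbolic 3-manifold with smooth, non-empty, connected boundary. Let $\tN$ be its universal cover and $G$ the deck group. The group $G$ permutes the components $S_i$ of $\partial\tN$ transitively, and we write $gS_i=S_{gi}$.

Let $h_i$ be the harmonic measure of $S_i$, that is, the smallest non-negative harmonic function on $\tN$ with boundary values $1$ on $S_i$ and $0$ on the other components. It is the increasing limit of the solutions of the Dirichlet problems on an exhaustion of $\tN$, with zero data on the added boundary. It is continuous on $\tN$ and positive in the interior, and
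\begin{equation}
\label{eq:partition}
h_{gi}(gx)=h_i(x),\qquad\sum_ih_i=1.
\end{equation}
The first identity follows from the definition. For the second, finite sums of the $h_i$ are at most $1$ by the maximum principle on the exhaustion, so the full sum is harmonic by Harnack's theorem. It lies between $h_i$ and $1$ for each $i$, so it has boundary value $1$. Being invariant, it descends to the compact manifold $N$, and so it is constant.

By Dini's theorem the series converges uniformly on compact sets. In the interior, Harnack's inequality and interior estimates bound each derivative of $h_i$ by a locally uniform multiple of $h_i$. This justifies the termwise differentiations below.

Set $a_i:=|\nabla h_i|/(2h_i)$ and
\[
E:=\sum_ia_i^3h_i.
\]
This function is invariant, so we regard it as a function on the interior of $N$.

\begin{pro}
\label{pro:upper}
If $\zeta\ge0$ is Lipschitz on $N$ and vanishes on $\partial N$, then
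\[
\int_N\zeta^3E\le\int_NQ(\zeta).
\]
\end{pro}

\begin{proof}
Fix a component $S_0$ and let $W$ be the quotient of the interior of $\tN$ by the stabilizer of $S_0$. The function $h_0$ descends to $W$. By \eqref{eq:partition}, summing $h_0$ and $a_0^3h_0$ over the fibers of $W\to N$ gives $1$ and $E$ respectively. Thus $h_0$ is integrable on $W$, and
\[
\int_W\zeta^3a_0^3h_0=\int_N\zeta^3E,\qquad\int_WQ(\zeta)\,h_0=\int_NQ(\zeta).
\]
Let $d$ be the distance from a base point of $W$. Apply Lemma \ref{lem:gradient} to the compactly supported functions $\zeta_k:=\max\{0,\min\{\zeta-1/k,\,k-d\}\}$. They increase to $\zeta$, and $Q(\zeta_k)\to Q(\zeta)$ boundedly almost everywhere. We conclude by monotone and dominated convergence.
\end{proof}

\section{From harmonic measures to barycenters}

We keep the notation of Section \ref{sec:harmonic}. Suppose in addition that $N$ is homeomorphic to the complement of an open horospherical cusp neighborhood in a one-cusped hyperbolic 3-manifold $X=\HH/G$ of finite volume. In this section we prove the following.

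\begin{pro}
\label{pro:lower}
Let $N_0\subset N$ be the image of the set where $h_i\le1/2$ for all $i$. Then
\[
\vol(X)\le\int_{N_0}E.
\]
\end{pro}

Lifting the homeomorphism, we identify $\tN$ equivariantly with the complement in $\HH$ of disjoint open horoballs $B_i$, with $\partial B_i=S_i$. This identification is only topological: the metric on $\tN$ is still the one lifted from $N$. Let $\xi_i\in\partial\HH$ be the center of $B_i$, and let $\theta_i(z)$ be the unit vector at $z\in\HH$ pointing to $\xi_i$. Define
\[
V(x,z):=\sum_ih_i(x)\,\theta_i(z)\in T_z\HH.
\]
We call $z$ a \emph{barycenter} of $x\in\tN$ if $V(x,z)=0$.

\begin{lem}
\label{lem:onto}
Every $z\in\HH$ is a barycenter of some $x\in\tN$.
\end{lem}

\begin{proof}
Use the Poincar\'e ball model with $z$ at the origin, and let $|\cdot|$ be the Euclidean norm. We need a zero of $v(x):=\sum_ih_i(x)\xi_i\in\mathbb R^3$. Extend $v$ continuously to the open ball by setting $v=\xi_i$ on $B_i$. We claim that $v(x)-x\to0$ as $|x|\to1$. Granting this, $v$ extends to the closed ball by the identity on the sphere. It must then vanish somewhere, since otherwise $v/|v|$ would retract the ball onto the sphere. The zero lies in $\tN$, because $|v|=1$ on the horoballs.

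Each $B_i$ has the form $\{|x-\xi_i|^2<t_i(1-|x|^2)\}$, with $t_i\le1$ unless $0\in B_i$. At most one horoball contains the origin, so $t:=\sup_it_i$ is finite and
\begin{equation}
\label{eq:horoball}
|x-\xi_i|^2\le t\,(1-|x|^2)\quad\text{for all $i$ and all $x\in B_i$}.
\end{equation}
This proves the claim on the horoballs. Now let $x_n\in\tN$ with $|x_n|\to1$, and write $x_n=g_ny_n$ with $g_n\in G$ and $y_n$ in a fixed compact set $K\subset\tN$. By \eqref{eq:partition},
\[
v(x_n)-x_n=\sum_ih_i(y_n)\,(g_n\xi_i-x_n).
\]
Fix $i$ and $p\in B_i$. The points $g_np$ and $x_n$ stay at bounded distance in $\HH$, so $|g_np-x_n|\to0$. Applying \eqref{eq:horoball} to $g_np\in g_nB_i$, we get $|g_n\xi_i-x_n|\to0$. So each term of the sum tends to zero. Since $\sum_ih_i$ converges uniformly on $K$, the whole sum tends to zero.
\end{proof}

\begin{lem}
\label{lem:jacobian}
The set $U\subset\tN$ of points that have a barycenter is open and projects into $N_0$. Each $x\in U$ has a unique barycenter $F(x)$. The map $F:U\to\HH$ is smooth and equivariant, and $|\Jac F|\le E$.
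\end{lem}

\begin{proof}
If $V(x,z)=0$, then $h_i(x)=|\sum_{j\ne i}h_j(x)\theta_j(z)|\le1-h_i(x)$ for each $i$. So $x$ projects into $N_0$, and in particular it is an interior point.

The field $-\theta_i$ is the gradient of a Busemann function, so $\nabla\theta_i=-(I-\theta_i\otimes\theta_i)$. Hence
\[
\nabla_zV=-(I-H),\qquad H:=\sum_ih_i\,\theta_i\otimes\theta_i.
\]
The operator $H$ is positive semidefinite with trace $1$. For interior $x$ it has rank at least two, since all $h_i(x)$ are positive and there are more than two points $\xi_i$. So $I-H$ is positive definite for every $z$. Thus $\langle V(x,c(t)),c'(t)\rangle$ strictly decreases along every geodesic $c$, and the barycenter is unique. Equivariance follows from \eqref{eq:partition}. By the implicit function theorem, $U$ is open, $F$ is smooth, and
\[
(I-H)\,dF=\sum_i\theta_i\otimes dh_i=\sum_i\left(\sqrt{h_i}\,\theta_i\right)\otimes\frac{dh_i}{\sqrt{h_i}}.
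\]
The form $P:=\sum_idh_i\otimes dh_i/h_i$ has trace $4\sum_ia_i^2h_i$. The Cauchy--Binet formula with the Cauchy--Schwarz inequality, followed by the inequality of arithmetic and geometric means, gives
\[
\det(I-H)\,|\Jac F|\le\sqrt{\det H}\sqrt{\det P}\le\sqrt{\det H}\,\Big(\frac43\sum_ia_i^2h_i\Big)^{3/2}.
\]
Let $\lambda_1,\lambda_2,\lambda_3\ge0$ be the eigenvalues of $H$, and put $\sigma:=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1$. As the eigenvalues sum to $1$, we have $\sigma\ge9\det H$ and $\sigma^2\ge3\det H$. Therefore
\[
\det(I-H)=\sigma-\det H\ge\tfrac89\sigma\ge\left(\tfrac43\right)^{3/2}\sqrt{\det H}.
\]
Hence $|\Jac F|\le(\sum_ia_i^2h_i)^{3/2}$, which is at most $E$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
By the two lemmas, $F$ descends to a smooth surjection $U/G\to X$, with $U/G\subset N_0$. The area formula gives $\vol(X)\le\int_{U/G}|\Jac F|\le\int_{N_0}E$.
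\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The bound is continuous in $R$, so we may assume that the closed tube of radius $R$ is embedded. Let $r$ be the distance from $\gamma$, and define $r_0<r_1<R$ by
\[
\tanh r_0=e^{-2}\tanh R,\qquad\tanh r_1=e^{-1}\tanh R.
\]
We apply the previous sections to $N:=\{r\ge r_0\}$, with the metric of $M$, and to $X:=M-\gamma$, with its complete hyperbolic metric.

In the tube, the level sets of $r$ have area $2\pi\ell\sinh r\cosh r$, and $\Delta r=\coth r+\tanh r$. Hence the function
\[
w:=\log\frac{\tanh r}{\tanh r_0},\qquad\text{with}\qquad|\nabla w|=\frac1{\sinh r\cosh r}=\coth r-\tanh r,
\]
is harmonic on the shell $\{r_0\le r\le R\}$. It takes the values $0,1,2$ at $r=r_0,r_1,R$.

Consider the lift of this shell that is adjacent to $S_i$. There $h_i$ is invariant under the stabilizer of $S_i$, so it descends to the compact shell itself. It equals $1$ at $r=r_0$ and is non-negative at $r=R$. By the maximum principle, $h_i\ge1-w/2$, which exceeds $1/2$ where $r<r_1$. Therefore $N_0\subset\{r\ge r_1\}$.

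Let $\zeta:=w$ on $\Sigma:=\{r_0\le r\le r_1\}$ and $\zeta:=1$ on the rest of $N$. Then $\zeta=0$ on $\partial N$ and $\zeta=1$ on $N_0$. Propositions \ref{pro:lower} and \ref{pro:upper} give
\[
\vol(M-\gamma)\le\int_N\zeta^3E\le\int_NQ(\zeta)\le\vol(M)+\int_\Sigma Q(w).
\]
On $\Sigma$ we have $\tanh r\le e^{-1}$, so $|\nabla w|\ge e-e^{-1}>2\ge2w$. Thus $Q(w)\le(5/2)^{3/2}|\nabla w|^3\le4|\nabla w|^3$, and
\[
\int_\Sigma Q(w)\le8\pi\ell\int_{r_0}^{r_1}\frac{dr}{\sinh^2r}=8\pi\ell\,(\coth r_0-\coth r_1)=8\pi(e^2-e)\,\ell\coth R.
\]
Since $8\pi(e^2-e)<120$, the first inequality follows. The second holds because $R\coth R\le\coth1<4/3$ for $R\in(0,1)$.\qed

\section{Proof of Theorem \ref{thm:fill}}

We use the following consequence of \cite[Theorem 3.1 and Proposition 4.2]{AST}. Suppose that a closed hyperbolizable 3-manifold $Y$ is obtained by gluing two compact Riemannian manifolds $Y_1,Y_2$, of scalar curvature at least $-6$, along an isometry of their boundaries. If the two outward mean curvatures have non-negative sum at each point, then the hyperbolic volume of $Y$ is at most $\vol(Y_1)+\vol(Y_2)$. (The non-orientable case follows by passing to the orientation cover.)

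The manifold $Y=M_\mu$ is hyperbolizable by the $2\pi$-Theorem \cite{BH} and geometrization. Take $Y_1=M-C$. It has volume $\vol(M)-A/2$, and its boundary has mean curvature $-2$. For $Y_2$ take a hyperbolic tube of radius $\rho$, where $2\pi\sinh\rho=\ell$. Choose the length and the twist of its core so that $\partial Y_2$ is isometric to $\partial C$ with meridian $\mu$. Then $\partial Y_2$ has mean curvature $\coth\rho+\tanh\rho>2$, and $\vol(Y_2)=(A/2)\tanh\rho$. Using $(1+x)^{-1/2}\le1-x/2+3x^2/8$ for $x\ge0$, we conclude that
\[
\vol(M)-\vol(M_\mu)\ge\frac A2\left(1-\Big(1+\frac{4\pi^2}{\ell^2}\Big)^{-1/2}\right)\ge A\frac{\pi^2}{\ell^2}\left(1-3\frac{\pi^2}{\ell^2}\right).
\]
This proves Theorem \ref{thm:fill}.\qed

\end{document}
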